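\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.74,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\1}{\mathbf 1}
\newcommand{\cac}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\co}{\mathcal O}
\newcommand{\crr}{\mathcal R}
\newcommand{\cw}{\mathcal W}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\fh}{\mathfrak H}
\newcommand{\fn}{\mathfrak n}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Second order SDEs without cutoff]{Second order SDEs without cutoff:\\ smooth densities for every Hurst parameter}
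\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem $-z''=\si(z)\dot B$ on $[0,1]$, where $B$ is a fractional Brownian motion with any Hurst parameter $H\in(0,1)$ and $\si$ is bounded with bounded derivatives. There is no cutoff, and $\si$ need be neither small nor elliptic. We first show that if $\si(0)\ne0$, the number of solutions is almost surely finite and odd, and a least action principle selects exactly one of them. We then determine the coefficients for which some solution lies in $\D^{1,2}$. Finally, we prove that all the finite dimensional laws of the selected solution have $\cac^\infty$ densities with Gaussian decay, even when no solution lies in $\D^{1,2}$. The condition $\si(0)\neq0$ is necessary for a density to exist.
\end{abstract}

\maketitle

\section{Introduction}

The laws of differential equations driven by a fractional Brownian motion (fBm) are by now well understood in the case of initial value problems. Under H\"ormander's condition the solution has a smooth density. This was shown in \cite{BH} for a Hurst parameter $H>1/2$, and rough paths methods have extended it to $H>1/4$ \cite{CHLT,HP}.

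\smallskip

Much less is known about boundary value problems, whose solution depends at each point on the whole noise. When the noise is additive, monotonicity gives existence and uniqueness \cite{BP,NP}; see \cite{CHL} for the fractional case. A linear diffusion coefficient is considered in \cite{AN}. For a nonlinear coefficient, the best result we know of is due to Quer-Sardanyons and Tindel \cite{QT}. It concerns the equation
\begin{equation}\label{eq:main}
-z''_t=\si(z_t)\,\dot x_t,\quad t\in[0,1],\qquad z_0=z_1=0,
\end{equation}
which we write with the sign of their integral formulation. These authors multiply $\si$ by a cutoff which vanishes when a H\"older type functional of $x$ exceeds $M+1$. Assuming $\|\si^{(j)}\|_\infty\le c/(M+1)$ for $j\le 2$ and a small $c$, they obtain a unique solution by contraction. For an fBm with $H>1/2$ they prove that $z_t\in\D^{1,2}$, and write the noise term as a Skorohod integral plus a trace. If moreover $\inf|\si|>0$, they show, for a modified cutoff, that the law of $z_t$ has a density away from the origin. They expect these results to extend to $H<1/2$.

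\smallskip

This article has two goals.

\smallskip\noindent
\textbf{(i)} The first is to solve \eqref{eq:main} itself, with no cutoff and no restriction on the size of $\si$. Uniqueness then fails. However, the solutions are the critical points of an action, and minimization singles out one of them, which we call the \emph{principal solution} $z^*$ (Definition \ref{def:principal}). When $\inf|\si|>0$ it is the global minimizer. When $\si$ is small, it agrees with the solution of \cite{QT} wherever their cutoff equals one.

\smallskip\noindent
\textbf{(ii)} The second is to find, for every $H\in(0,1)$, the exact conditions on $\si$ for Malliavin differentiability and for the existence of a smooth density.

\smallskip

Our results are summarized below. We write $\cac^k_b$ for the $\cac^k$ functions which are bounded together with their derivatives up to order $k$. A random solution is a solution which is a measurable function of the noise.

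\begin{theorem}\label{thm:intro}
Let $B$ be an fBm with Hurst parameter $H\in(0,1)$, and let $\si\in\cac^2_b(\R)$ satisfy $\si(0)\ne0$. Denote by $I$ the connected component of $\{\si\neq0\}$ containing $0$.

\smallskip\noindent
\emph{(1)} Equation \eqref{eq:main} has a solution for every $x\in L^2(0,1)$. For $x=B$, almost surely, the number of solutions is finite and odd, and exactly one of them is principal. The solution is almost surely unique if and only if $\si$ is constant.

\smallskip\noindent
\emph{(2)} For every $t$ we have $z^*_t\in\D^{1,2}_{\rm loc}$, and the integral form of \eqref{eq:main} holds with a Skorohod integral plus a trace. If $\si\si''\le0$ on $I$, then $z^*_t\in\D^{1,2}$ for all $t$. Otherwise no random solution has this property.

\smallskip\noindent
\emph{(3)} For every random solution $z$ and $t\in(0,1)$, the law of $z_t$ is absolutely continuous on $\R$. If $\si\in\cac_b^\infty(\R)$ and $0<t_1<\dots<t_d<1$, then $(z^*_{t_1},\dots,z^*_{t_d})$ has a density $p\in\cac^\infty(\R^d)$. For every multi-index $\alpha$ there are $c_\alpha,C_\alpha>0$ such that
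\[
|\partial^\alpha p(y)|\le C_\alpha\, e^{-c_\alpha|y|^2},\qquad y\in\R^d .
\]
If instead $\si(0)=0$, every random solution vanishes identically with positive probability.
\end{theorem}

Let us comment on the hypotheses. For $\si\in\cac_b^\infty$, a solution with smooth densities exists if and only if $\si(0)\ne0$. A bounded concave function on $\R$ is constant, so for every nonconstant elliptic $\si$, both uniqueness and membership in $\D^{1,2}$ are lost when the cutoff is removed. For the equation with cutoff, Proposition \ref{prop:cutoff} gives the extension to all $H$ expected in \cite{QT}. We do not treat unbounded coefficients, nor a multidimensional parameter $t$.

\smallskip

The first two parts of the theorem rest on a shooting argument and on classical ideas which are credited where they are used. The hard point is the smoothness of the density. In general $z^*$ jumps from one branch of solutions to another as the noise varies, so Malliavin's criterion does not apply. We use two facts instead.
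\begin{itemize}
\item Up to an error of arbitrarily high order in $\ep$, the choice of the branch depends on the noise in $[t-\ep,t+\ep]$ only through finitely many iterated integrals.
\item A perturbation of the noise on $[t-\ep,t]$ moves $z_t$, and its effect on these iterated integrals can be cancelled on $[t,t+\ep]$. We can therefore integrate by parts without differentiating the choice of the branch.
\end{itemize}
Balancing a short time approximation against an integration by parts is the method of \cite{BC,DR,FP}. The cancellation needs a nondegeneracy property of iterated integrals, akin to the one proved in \cite{BFO} for the signature of fBm with $H>1/4$. We derive it from the notion of H\"older roughness introduced in \cite{HP}.

\smallskip

Section \ref{sec:ex} constructs the solutions for a deterministic signal, and Section \ref{sec:diff} studies their dependence on it. Section \ref{sec:fbm} deals with fBm and proves Theorem \ref{thm:intro}.

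\smallskip

Throughout, $c$ and $C$ are positive constants whose values may vary. We write $\|\cdot\|$ for the norm of $L^2=L^2(0,1)$, and $\cw=W^{1,2}_0(0,1)$. Integrals without bounds are over $[0,1]$. We always assume $\si\in\cac_b^2$, and set $L=\|\si'\|_\infty$ and $\Sigma(y)=\int_0^y\si$. We also assume $\si(0)\ne0$, except in Lemmas \ref{lem:cauchy} and \ref{lem:small}, which do not need it.

\section{Existence and selection of a solution}\label{sec:ex}

\subsection{Formulation of the equation}

Test \eqref{eq:main} against a function $\phi$ and move the derivative off $x$. This leads to the following notion.

\begin{definition}
Let $x\in L^2$. A solution of \eqref{eq:main} is a function $z\in\cw$ such that
\begin{equation}\label{eq:weak}
\int z'\phi'+\int(\si(z)\phi)'\,x=0\qquad\text{for all }\phi\in\cw .
\end{equation}
\end{definition}

Thus the solutions are the critical points on $\cw$ of the action
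\[
A_x(z)=\frac12\|z'\|^2+\int\Sigma(z)'\,x .
\]
Equation \eqref{eq:weak} says that $q=z'+\si(z)x$ is absolutely continuous, with
\begin{equation}\label{eq:sys}
z'=q-\si(z)x,\qquad q'=\si'(z)z'x=\si'(z)xq-(\si\si')(z)x^2 .
\end{equation}
In particular $z\in\cac^1$ when $x$ is continuous.

For a H\"older continuous $x$, this is the notion of solution used in \cite{QT}, namely
\begin{equation}\label{eq:mild}
z_t=\int_0^1K(t,s)\si(z_s)\,dx_s,\qquad K(t,s)=t\wedge s-ts,
\end{equation}
with a Young integral. Indeed, a solution of \eqref{eq:mild} is also $\cac^1$, with derivative $\int_t^1\si(z)\,dx$ up to a constant. For $z\in\cac^1\cap\cw$, an integration by parts turns \eqref{eq:mild} into \eqref{eq:weak} with $\phi=K(t,\cdot)$, and these functions span a dense subspace of $\cw$.

\subsection{Shooting argument}

Let $z(x,v)$ be the first component of the solution of \eqref{eq:sys} with $(z_0,q_0)=(0,v)$, and set
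\[
F(x,v)=z_1(x,v).
\]
The solutions of \eqref{eq:main} correspond bijectively to the zeros of $F(x,\cdot)$.

\begin{lemma}\label{lem:cauchy}
\emph{(a)} For $(y,v,x)\in\R^2\times L^2$, system \eqref{eq:sys} has a unique solution on $[0,1]$ starting from $(y,v)$, and $\|q\|_\infty\le C(|v|+\|x\|^2)e^{L\|x\|}$.

\emph{(b)} The map $(y,v,x)\mapsto z\in W^{1,2}$ is $\cac^1$, and it is $\cac^\infty$ if $\si\in\cac_b^\infty$. Each of its derivatives is bounded, uniformly in $y$, when $(v,x)$ stays bounded.

\emph{(c)} If $|v|>C\|x\|e^{C\|x\|}$, then $vF(x,v)>0$. Hence \eqref{eq:main} has a solution for every $x\in L^2$.
\end{lemma}

\begin{proof}
Since $x$ and $x^2$ are integrable, Carath\'eodory's theorem gives a unique local solution. The equation for $q$ is linear, so
\begin{equation}\label{eq:q}
q_t=v\,e^{\int_0^t\si'(z)x}-\int_0^te^{\int_s^t\si'(z)x}(\si\si')(z_s)x_s^2\,ds .
\end{equation}
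The exponentials lie between $e^{-L\|x\|}$ and $e^{L\|x\|}$. This rules out explosion and proves (a). Inserting \eqref{eq:q} in $F=\int q-\int\si(z)x$ gives the sign in (c), and existence follows from the intermediate value theorem.

The regularity in (b) is the usual consequence of the implicit function theorem, applied to the integral form of \eqref{eq:sys}. The variation $(\phi,\rho)$ of $(z,q)$ caused by a variation $(\phi_0,\rho_0,h)$ of $(y,v,x)$ solves
\begin{equation}\label{eq:lin}
\phi'=\rho-\si'(z)x\phi-\si(z)h,\qquad \rho'=(\si'(z)\phi)'x+\si'(z)z'h .
\end{equation}
Put $g=|x|+|z'|$, $R=1+\|g\|$ and $D=R|\phi|+|\rho|$. Then
\[
D'\le C(R+g+g^2/R)D+C(R+g)|h|,
\]
and Gronwall's lemma yields
\begin{equation}\label{eq:gron}
\|\phi\|_\infty+\|\rho\|_\infty\le Ce^{C(\|x\|+\|z'\|)}\big(|\phi_0|+|\rho_0|+\|h\|\big).
\end{equation}
Higher derivatives solve the same linear system with source terms built from derivatives of lower order. They are bounded by induction.
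\end{proof}

\subsection{Variational argument}

The next lemma says that a solution cannot have its maximum or minimum at a level where $\si$ is very small. Its proof uses the logarithmic test function of Moser \cite{Mo}.

\begin{lemma}\label{lem:barrier}
Let $z\in\cw$ satisfy \eqref{eq:weak}, where we only require $\si\in\cac^1_b$ and $|\si'|\le L$. If $y=\max z$ or $y=\min z$, then
\[
|\si(y)|\ge\frac{|\si(0)|}{1+L}\,e^{-(1+2L)\|x\|}.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $y=\max z\ge0$. Let $\eta>|\si(y)|$, and for $u\in[0,y]$ set $\ell(u)=y-u+\eta$ and $f(u)=1/\ell(u)-1/\ell(0)$. On $[0,y]$ we have $|\si|\le(1+L)\ell$, $0\le f\le1/\ell$ and $f'=\ell^{-2}$. Hence $|(\si f)'|\le(1+2L)/\ell$.

Take $\phi=f(z^+)$ in \eqref{eq:weak}. With $g=(\log\ell(z^+))'$ we get $\|g\|^2\le(1+2L)\|g\|\|x\|$. Since $\ell(z^+)$ takes both values $\ell(0)$ and $\eta$, it follows that $\ell(0)\le\eta e^{(1+2L)\|x\|}$. Now use $|\si(0)|\le(1+L)\ell(0)$ and let $\eta\downarrow|\si(y)|$.
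\end{proof}

Let $\si_0=\inf|\si|$ if this number is positive, and $\si_0=|\si(0)|$ otherwise. For $n\ge1$ set
\[
\eta_n=\frac{\si_0}{3(1+L)}\,e^{-(1+2L)n},
\]
and let $I_n$ be the component of $\{|\si|>\eta_n\}$ containing $0$. Let $\cz_n$ be the open subset of $\cw$ formed by the $I_n$-valued paths, and put $m_n(x)=\inf_{\cz_n}A_x$. As an infimum of affine functions, $m_n$ is concave. Moreover
\begin{equation}\label{eq:m}
-\tfrac12\|\si\|_\infty^2\|x\|^2\le m_n(x)\le0 .
\end{equation}

\begin{definition}\label{def:principal}
Let $n(x)=1+\lfloor\|x\|\rfloor$. A principal solution is a minimizer of $A_x$ on $\cz_{n(x)}$. When there is exactly one, it is denoted by $z^*(x)$.
\end{definition}

If $\inf|\si|>0$, then $\cz_n=\cw$ and there is no constraint. Minimizers of such random actions are familiar from the stochastic Burgers equation \cite{EKMS}.

\begin{proposition}\label{prop:min}
Let $x\in L^2$ and $n=n(x)$. Principal solutions exist. Each of them solves \eqref{eq:main} and satisfies
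\begin{equation}\label{eq:apriori}
\|z'\|\le2\|\si\|_\infty\|x\|,\qquad \operatorname{dist}\big(z([0,1]),\R\setminus I_n\big)\ge\frac{\eta_n}{1+L}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\si_n=\si$ on $\bar I_n$. Beyond a finite endpoint $e$ of $I_n$, set
\[
\si_n(y)=\si(e)+\eta_n\tanh\big(\si'(e)(y-e)/\eta_n\big).
\]
Then $\si_n\in\cac^1_b$, $|\si_n'|\le L$, and $|\si_n|\le2\eta_n$ outside $I_n$. The action associated with $\si_n$ is coercive on $\cw$. It is weakly lower semicontinuous, since weak convergence in $\cw$ implies uniform convergence. So it has a minimizer. By Lemma \ref{lem:barrier}, $|\si_n|\ge3\eta_n$ at the two extreme values of this minimizer, which thus belongs to $\cz_n$. The two actions agree on $\cz_n$, so $m_n(x)$ is attained.

A minimizer on the open set $\cz_n$ is a critical point of $A_x$. The first bound in \eqref{eq:apriori} follows from $A_x(z)\le0$. For the second, $|\si|\ge3\eta_n$ at the extreme values of $z$, whereas $|\si|=\eta_n$ at the finite endpoints of $I_n$.
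\end{proof}

\section{Differentiability with respect to the control}\label{sec:diff}

We write $\partial_h$ for the derivative with respect to $x$ in the direction $h$. Near a zero of $F$ at which $\partial_vF\ne0$, the zeros form a $\cac^1$ branch $x\mapsto v(x)$, and
\begin{equation}\label{eq:branch}
\partial_h\big[z_t(x,v(x))\big]=\partial_hz_t-\frac{\partial_vz_t}{\partial_vF}\,\partial_hF .
\end{equation}

\begin{lemma}\label{lem:small}
There is a universal $c_*>0$ with the following property. On the ball $\{x:\|x\|\max_{j\le2}\|\si^{(j)}\|_\infty<c_*\}$, equation \eqref{eq:main} has a unique solution. It satisfies $\partial_vF\ge1/2$, and it is a $\cac^1$ function of $x$ with bounded derivative.
\end{lemma}

\begin{proof}
System \eqref{eq:sys} is invariant under $(\si,x)\mapsto(\si/\la,\la x)$. So we may assume $\|\si^{(j)}\|_\infty\le1$ for $j\le2$ and $\|x\|<c_*$. For $c_*$ small, the zeros of $F(x,\cdot)$ lie in $[-1,1]$. For $|v|\le1$, \eqref{eq:lin} and \eqref{eq:gron} give $|\partial_vF-1|\le C\|x\|\le1/2$. We conclude with \eqref{eq:branch}.
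\end{proof}

\begin{lemma}\label{lem:trans}
Let $z=z(x,v)$ and $t\in(0,1]$. Let $(\chi,\hat\rho)$ solve \eqref{eq:lin} with $h=0$ and $(\chi_t,\hat\rho_t)=(0,1)$. Then
\begin{equation}\label{eq:kernel}
\partial_hz_t=-\int_0^t(\si(z)\chi)'\,h .
\end{equation}
If $s<t$ and $\si(z)$ does not vanish identically on $[s,t]$, then $\partial_hz_t\ne0$ for some $h$ supported in $[s,t]$. In particular $\partial_xF\ne0$ at every zero of $F$.
\end{lemma}

\begin{proof}
Let $(\phi,\rho)$ solve \eqref{eq:lin} with $\phi_0=\rho_0=0$. A direct computation gives $(\hat\rho\phi-\chi\rho)'=-(\si(z)\chi)'h$, whence \eqref{eq:kernel}. Suppose that \eqref{eq:kernel} vanishes for all $h$ supported in $[s,t]$. Then $\si(z)\chi$ is constant on $[s,t]$, hence zero. So $\chi$ vanishes on an interval, and so does $\hat\rho=\chi'+\si'(z)x\chi$. This contradicts uniqueness for the linear system. The last assertion is the case $t=1$, since $\si(z_1)=\si(0)\neq0$.
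\end{proof}

\begin{proposition}\label{prop:open}
Let $\co$ be the set of $x\in L^2$ such that $\|x\|$ is not a positive integer, the principal solution is unique, and $\partial_vF\neq0$ at the corresponding zero. Then $\co$ is open and $z^*:\co\to\cw$ is $\cac^1$.
\end{proposition}

\begin{proof}
Let $x_j\to x\in\co$, and let $z(x_j,v_j)$ be principal solutions. Eventually $n(x_j)=n(x)$, and $(v_j)$ is bounded by Lemma \ref{lem:cauchy}. For any limit point $v$, the path $z(x,v)$ lies in $\cz_{n(x)}$ by \eqref{eq:apriori}, and it minimizes $A_x$ there. So it equals $z^*(x)$. Thus all principal solutions near $x$ lie on the $\cac^1$ branch through $z^*(x)$.
\end{proof}

We now ask whether a branch can be followed over the whole of $L^2$. Let $z=z(x,v)$ be an $I$-valued solution, and assume, as we may, that $\si(0)>0$. Put $(\phi,\rho)=\partial_v(z,q)$ and
\[
\psi=\phi/\si(z),\qquad \omega=\si(z)\rho-\si'(z)q\phi .
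\]
From \eqref{eq:sys} and \eqref{eq:lin} we obtain
\begin{equation}\label{eq:sturm}
\psi'=\frac{\omega}{\si(z)^2},\quad \omega'=-(\si\si'')(z)\,(z')^2\psi,\quad(\psi_0,\omega_0)=(0,\si(0)),\quad\partial_vF=\si(0)\psi_1 .
\end{equation}
The sign of $\si\si''$ is therefore decisive. For classical elliptic equations with an indefinite weight, the link between concavity and uniqueness goes back to Brown and Hess \cite{BrH}.

\begin{proposition}\label{prop:concave}
Assume $\si\si''\le0$ on $I$. Then for every $x\in L^2$ there is exactly one $I$-valued solution, namely $z^*(x)$. The map $z^*$ is $\cac^1$ on $L^2$, and $|\partial_hz^*_t(x)|\le Ce^{C\|x\|}\|h\|$.
\end{proposition}

\begin{proof}
Both coefficients in \eqref{eq:sturm} are nonnegative. Hence $\omega\ge\si(0)$, and $\partial_vF\ge\si(0)^2/\|\si\|_\infty^2$ at every $I$-valued solution. The zeros of $F$ which give $I$-valued solutions form a relatively open subset of $\{F=0\}$. This subset is also closed, by Lemma \ref{lem:barrier}. By Lemma \ref{lem:cauchy}(c) and the implicit function theorem, the number of $I$-valued solutions is then finite and locally constant in $x$. It equals one at $x=0$, hence everywhere. The bound follows from \eqref{eq:gron}, \eqref{eq:apriori} and \eqref{eq:branch}.
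\end{proof}

\begin{proposition}\label{prop:fold}
\emph{(a)} If $\si$ is not constant, then $F$ has a zero at which $\partial_vF<0$.

\emph{(b)} Assume that $\si\si''>0$ somewhere in $I$. Then the open set $\{F\ne0\}$ contains two polygonal lines, with vertices in $\cac_c^\infty(0,1)\times\R$, which join
\[
(0,r)\ \text{ to }\ (x^\circ,v^\circ-r)\qquad\text{and}\qquad(0,-r)\ \text{ to }\ (x^\circ,v^\circ+r),
\]
for some $x^\circ$, $v^\circ$ and $r>0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that $\si\si''\ge c$ on $[y_0-c,y_0+c]\subset I$. Choose a smooth $I$-valued $z\in\cw$ with $z_s=y_0+c\sin(Ns)$ on $[1/3,2/3]$. For $\tau\in[0,1]$, the path $\tau z$ solves \eqref{eq:main} with the signal $x^\tau=-\int_0^\cdot\tau z''/\si(\tau z)$. So $p_\tau=(x^\tau,\tau z_0')$ is a continuous path in $\{F=0\}$ starting at $(0,0)$.

Let $\mu_1(\tau)<\mu_2(\tau)$ be the first two Dirichlet eigenvalues of
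\[
\psi\mapsto-(\si(\tau z)^2\psi')'-(\si\si'')(\tau z)(\tau z')^2\psi .
\]
They are continuous in $\tau$, and $\mu_1(0)>0$. Testing with a fixed function supported in $[1/3,2/3]$ shows that $\mu_1(1)<0$ for $N$ large. Hence $\mu_1(\tau_0)<0<\mu_2(\tau_0)$ for some $\tau_0$: take $\tau_0=1$ if $\mu_2(1)>0$, and a zero of $\mu_1+\mu_2$ otherwise. By Sturm's oscillation theorem, the solution of \eqref{eq:sturm} at $p_{\tau_0}$ has $\psi_1<0$. Thus $\partial_vF(p_{\tau_0})<0$.

\smallskip\noindent
\emph{Step 2.} By Lemma \ref{lem:trans}, the differential $DF$ does not vanish along the path. A partition of unity gives a continuous field $\nu_\tau\in L^2\times\R$, $\tau\le\tau_0$, with $DF(p_\tau)\nu_\tau>0$, $\nu_0=(0,1)$ and $\nu_{\tau_0}=(0,-1)$. For $r$ small, the two paths $p_\tau\pm r\nu_\tau$ stay in $\{F\ne0\}$. Approximating them by polygonal lines proves (b).

\smallskip\noindent
\emph{Step 3.} It remains to prove (a) when $\si\si''\le0$ on $I$. Since $\si$ is bounded and not constant, $I$ has a finite endpoint $e$. By concavity, $\si'(e)\ne0$. So for $y$ slightly beyond $e$ we have $\si(y)\ne0$ and $y\si'(y)/\si(y)>1$. Take $x=\la\1_{[1/2,1]}$ with $\la=4y/\si(y)$. The solutions of \eqref{eq:sys} are then piecewise affine in $z$, and $F(x,v)=v-\frac\la2\si(v/2)$. At $v=2y$ we get $F=0$ and $\partial_vF=1-y\si'(y)/\si(y)<0$.
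\end{proof}

\section{Elliptic equations driven by a fractional Brownian motion}\label{sec:fbm}

Let $B$ be an fBm on $[0,1]$ with Hurst parameter $H\in(0,1)$, and fix $\ga\in(0,H)$. By Fernique's theorem, the H\"older norm $\|B\|_\ga$ has Gaussian tails. Let $\ch$ be the completion of the step functions for $\langle\1_{[0,s]},\1_{[0,t]}\rangle_\ch=E[B_sB_t]$. It is canonically isometric to the Cameron--Martin space $\fh$. The derivative $\cd$, the Skorohod integral $\delta$ and the spaces $\D^{1,2}$, $\D^{1,2}_{\rm loc}$, $\D^\infty$ are those of \cite{Nu}. We write $\cd_h$ for the derivative along $h\in\fh$.

For an fBm indexed by $\R$, the spectral representation shows that every $h\in W^{2,2}(\R)$ with $h_0=0$ is a Cameron--Martin path, with
\begin{equation}\label{eq:cm}
|h|_\fh^2\le C\int_\R|\xi|^{1+2H}|\hat h(\xi)|^2\,d\xi\le C\|h\|^2_{W^{2,2}} .
\end{equation}
By extension and restriction, the same inclusion and norm bound hold on $[0,1]$. In particular $\fh$ is dense in $L^2$, so the law of $B$ charges every nonempty open subset of $L^2$. Together with Lemma \ref{lem:small}, this proves the last sentence of Theorem \ref{thm:intro}.

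We fix a countable set $\mathcal T\subset\cac_c^\infty(0,1)$ which is dense in $L^2$.

\begin{lemma}\label{lem:line}
Let $h\in\fh$ and let $N\subset L^2$ be a Borel set. If $\{\la:x+\la h\in N\}$ is Lebesgue null for every $x$, then $P(B\in N)=0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $P(B+\la h\in N)=0$ for some $\la$. The laws of $B$ and $B+\la h$ are equivalent.
\end{proof}

\subsection{Number of solutions}

The following result completes part (1) of Theorem \ref{thm:intro}. Uniqueness of the minimizer is an instance of a known principle for Gaussian processes; compare \cite[Lemma 2.6]{KP}.

\begin{theorem}\label{thm:number}
Almost surely, all the zeros of $F(B,\cdot)$ are simple, their number is finite and odd, and $B\in\co$. If $\si$ is constant, there is only one zero. Otherwise there are at least three with positive probability.
\end{theorem}

\begin{proof}
For $h\in\mathcal T$, let $N_h$ be the set of $x$ for which some $v$ satisfies $F=\partial_vF=0$ and $\partial_hF\ne0$. It is an $F_\si$ set. For fixed $x$, the pairs $(\la,v)$ such that $F=0$ and $\partial_hF\neq0$ at $(x+\la h,v)$ form a $\cac^1$ curve. The set $\{\la:x+\la h\in N_h\}$ consists of the critical values of the coordinate $\la$ on this curve, so it is null by Sard's theorem. By Lemmas \ref{lem:trans} and \ref{lem:line}, all zeros are almost surely simple. Lemma \ref{lem:cauchy}(c) then shows that their number is finite and odd.

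A concave function of one variable has at most countably many corners. By Lemma \ref{lem:line}, almost surely, $\la\mapsto m_n(B+\la h)$ is differentiable at $0$ for all $n$ and all $h\in\mathcal T$. If $z$ attains $m_n(B)$, then
\[
m_n(B+\la h)\le m_n(B)+\la\int\Sigma(z)'h,\qquad\la\in\R,
\]
so the derivative equals $\int\Sigma(z)'h$. This determines $\Sigma(z)$, and hence $z$, because $\Sigma$ is injective on $I_n$. A line meets a sphere in at most two points, so $\|B\|$ is almost surely not an integer. Thus $B\in\co$.

If $\si$ is constant, then $F(x,v)=v-\si\int x$. Otherwise Proposition \ref{prop:fold}(a) gives $x$ and $v_1<v_2$ with $F(x,v_1)>0>F(x,v_2)$. These inequalities persist in a neighborhood of $x$, and with Lemma \ref{lem:cauchy}(c) they force three zeros.
\end{proof}

From now on $z^*$ stands for $z^*(B)$.

\subsection{Malliavin differentiability}

\begin{theorem}\label{thm:malliavin}
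The processes $z^*$ and $K(t,\cdot)\si(z^*)$ belong to $\D^{1,2}_{\rm loc}(\cw)$. If $\si\si''\le0$ on $I$, then $z_t^*\in\D^{1,2}$ for all $t$. Otherwise there is no random solution $z$ such that $z_t\in\D^{1,2}$ for all $t$.
\end{theorem}

\begin{proof}
Both processes are $\cac^1$ functions of $B$ on the open set $\co$, which has full measure. Cover $\co$ by countably many balls whose doubles lie in $\co$, and on whose doubles these functions and their derivatives are bounded. Using bump functions, we see that on a finite union of the balls they agree with maps in $\cac^1_b(L^2;\cw)$. The embedding $\fh\subset L^2$ is Hilbert--Schmidt, so such maps define elements of $\D^{1,2}(\cw)$. This proves the first assertion. The second follows from Proposition \ref{prop:concave} and Fernique's theorem.

Assume now that $\si\si''>0$ somewhere in $I$. Suppose that $z(B,V(B))$ is a random solution all of whose values belong to $\D^{1,2}$. For $X\in\D^{1,2}$, $h\in\fh$ and $\la\in\R$, we have almost surely
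\[
X(B+\la h)-X(B)=\int_0^\la\cd_hX(B+\mu h)\,d\mu .
\]
This is clear for smooth functionals, and it passes to the limit by the Cameron--Martin theorem. Hence, almost surely, the map $\la\mapsto z_t(B+\la h,V(B+\la h))$ is uniformly continuous on $\mathbb Q\cap[0,1]$ for each rational $t$. The numbers $V(B+\la h)$ are bounded by Lemma \ref{lem:cauchy}(c), and $v$ is determined by $x$ and the values of $z(x,v)$ at rational times. Therefore $\la\mapsto V(B+\la h)$ extends from $\mathbb Q\cap[0,1]$ to a continuous function on $[0,1]$. Its values are zeros of $F(B+\la h,\cdot)$. By quasi-invariance, the same holds with $B+h_0$ in place of $B$, for any $h_0\in\fh$.

Consider the two lines of Proposition \ref{prop:fold}(b). With positive probability, $\|B\|$ is so small that $|V(B)|<r$ and that both lines, translated by $(B,0)$, remain in $\{F\ne0\}$. On this event, the continuity just proved shows that $V(B+x)-v$ has the same sign at all the vertices $(x,v)$ of a given line. The first line gives $V(B+x^\circ)<v^\circ-r$ and the second gives $V(B+x^\circ)>v^\circ+r$, a contradiction.
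\end{proof}

\subsection{Stratonovich interpretation}

We embed $\cw$ continuously in $\ch$ through the identity $\phi=-\int\phi'_s\1_{[0,s]}\,ds$. The Wiener integral of $\phi$ is then $B(\phi)=-\int\phi'B$. The next statement completes part (2) of Theorem \ref{thm:intro}.

\begin{proposition}\label{prop:trace}
Let $t\in[0,1]$ and $u=K(t,\cdot)\si(z^*)$. Then, almost surely,
\begin{equation}\label{eq:trace}
z_t^*=\int_0^1u_s\,dB_s=\delta(u)-\int_0^1\langle\cd u_s',\1_{[0,s]}\rangle_\ch\,ds .
\end{equation}
\end{proposition}

\begin{proof}
The first equality is \eqref{eq:mild}, and the Young integral equals $-\int u'B$. For a process $X\phi$, with $X$ smooth and $\phi\in\cw$, the second equality is the rule $XB(\phi)=\delta(X\phi)+\langle\cd X,\phi\rangle_\ch$. The maps sending $u$ to $-\int u'B$, to $\delta(u)$ and to the trace are continuous from $\D^{1,2}(\cw)$ to $L^1(P)$. So the identity holds on $\D^{1,2}(\cw)$. It extends to $\D^{1,2}_{\rm loc}(\cw)$ because $\cd$ and $\delta$ are local \cite[Section 1.3.5]{Nu}.
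\end{proof}

For $H>1/2$, an integration by parts in $s$ turns the trace into the familiar expression $H(2H-1)\iint\cd_ru_s\,|r-s|^{2H-2}\,dr\,ds$.

\subsection{Absolute continuity of the law}

\begin{theorem}\label{thm:ac}
Let $t\in(0,1)$ and let $N\subset\R$ be a Borel set of measure zero. Almost surely, no solution driven by $B$ satisfies $z_t\in N$. In particular, $z_t$ has a density for every random solution $z$.
\end{theorem}

\begin{proof}
The simple zeros of $F$ are covered by countably many $\cac^1$ branches. By Theorem \ref{thm:number}, it is enough to consider $f(x)=z_t(x,v(x))$ on one of them.

We claim that $Df$ never vanishes. If $\partial_vz_t\ne0$, Lemma \ref{lem:trans} gives $h$ supported in $[t,1]$ with $\partial_hF\ne0$, and for this $h$ we have $\partial_hz_t=0$. If $\partial_vz_t=0$, it gives $h$ with $\partial_hz_t\ne0$. In both cases $\partial_hf\ne0$ by \eqref{eq:branch}.

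So $f^{-1}(N)$ is the union over $h\in\mathcal T$ of the sets $\{f\in N,\ \partial_hf\ne0\}$. On a line parallel to $h$, the function $f$ is a local diffeomorphism wherever $\partial_hf\neq0$. Hence Lemma \ref{lem:line} applies to each of these sets.
\end{proof}

We can also settle the case $H\le1/2$ for the equation with cutoff. Let $p$ be an integer with $\ga+2/p<H$. Let $\varphi_M:\R_+\to[0,1]$ be smooth, equal to $1$ on $[0,M]$ and to $0$ on $[M+1,\infty)$. The equation of \cite{QT} is \eqref{eq:main} with $x=GB$, where
\[
G=\varphi_M\Big(\iint\frac{(B_r-B_s)^{2p}}{|r-s|^{2\ga p+2}}\,dr\,ds\Big).
\]

\begin{proposition}\label{prop:cutoff}
Let $H\in(0,1)$, and assume $\|\si^{(j)}\|_\infty\le c/(M+1)$ for $j\le2$, with $c$ small enough. Then the equation with cutoff has the unique solution $z^M=z^*(GB)$, and $z^M\in\D^{1,2}(\cw)$. The variable $z^M_t$ equals $G$ times the right-hand side of \eqref{eq:trace}, with $u=K(t,\cdot)\si(z^M)$. For $t\in(0,1)$ its law has a density on $\R\setminus\{0\}$.
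\end{proposition}

\begin{proof}
The Garsia--Rodemich--Rumsey inequality gives $\|GB\|\le C(M+1)$, so Lemma \ref{lem:small} applies. The double integral is a polynomial functional of $B$, whence $G\in\D^\infty$. By the chain rule $z^M$ and $u$ belong to $\D^{1,2}(\cw)$, and the proof of Proposition \ref{prop:trace} gives the trace formula.

By the choice of $p$, the function $(B_r-B_s)^{2p-1}|r-s|^{-2\ga p-2}$ is continuous. So $\cd_hG$ is the integral of $h$ against a continuous function. By \eqref{eq:branch} and \eqref{eq:kernel}, $\cd_hz^M_t$ is the integral of $h$ against a function which is continuous except for a jump of size $G|\si(z_t^M)|$ at $t$. Since $z^M$ is $I$-valued, $\cd z_t^M\ne0$ on $\{G\ne0\}$, and this event contains $\{z_t^M\ne0\}$. We conclude by the Bouleau--Hirsch theorem \cite{BoH}: for $X\in\D^{1,2}$, the image of $\1_{\{\cd X\neq0\}}P$ under $X$ is absolutely continuous.
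\end{proof}

\subsection{Smoothness of the density}

In this subsection $\si\in\cac_b^\infty$. We prove the following estimate.

\begin{theorem}\label{thm:smooth}
Let $0<t_1<\dots<t_d<1$ and $Z=(z^*_{t_1},\dots,z^*_{t_d})$. For every $N\ge1$,
\[
|E[e^{i\theta\cdot Z}]|\le C_N(1+|\theta|)^{-N},\qquad\theta\in\R^d .
\]
\end{theorem}

This implies the rest of Theorem \ref{thm:intro}. Indeed, $Z$ then has a density $p$ with bounded derivatives of all orders. The Gagliardo--Nirenberg inequality on a unit ball gives $|\partial^\alpha p(y)|\le CP(|Z-y|\le1)^c$. Finally, $|Z|\le C\|B\|$ by \eqref{eq:apriori}, so $Z$ has Gaussian tails.

The two facts announced in the introduction are Propositions \ref{prop:stab} and \ref{prop:ibp}. We fix an integer $k\ge4$. The letter $\crr$ denotes a random variable, $\crr\ge1$, which may change from line to line and whose moments of all orders are bounded independently of the small parameter $\ep$. Both $C$ and $\crr$ may depend on $k$.

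Let $t\in(0,1)$, $a=t-\ep$ and $b=t+\ep$. Let $\cg$ be the $\si$-field generated by the variables $B_s$, $s\notin(a,b)$, and by the integrals
\begin{equation}\label{eq:iter}
\int_{a<s_1<\dots<s_j<b}(B_{s_1})^{i_1}\cdots(B_{s_j})^{i_j}\,ds_1\cdots ds_j,\qquad j\le k,\quad i_1,\dots,i_j\in\{0,1,2\}.
\end{equation}

\begin{proposition}\label{prop:stab}
Let $X$ be either $(z^*)'_a$, or $z^*_s$ with $s\notin(a,b)$. For $\ep$ small,
\[
E\big|X-E[X|\cg]\big|\le C\ep^{\ga k/40}.
\]
\end{proposition}

\begin{proof}
Let $\hat B$ be a conditionally independent copy of $B$ given $\cg$. It is an fBm which agrees with $B$ outside $(a,b)$ and has the same integrals \eqref{eq:iter}. In particular $\|\hat B\|=\|B\|$, so $n:=n(B)=n(\hat B)$. Set $z=z^*(B)$ and $\hat z=z^*(\hat B)$. By Jensen's inequality it suffices to bound $E|X(B)-X(\hat B)|$. By Lemma \ref{lem:cauchy} and \eqref{eq:sys},
\begin{equation}\label{eq:R}
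\eta_n^{-1}+\|z'\|_\ga+\|\hat z'\|_\ga\le Ce^{C(\|B\|_\ga+\|\hat B\|_\ga)}\le\crr ,
\end{equation}
where the H\"older norm includes the supremum norm.

\smallskip\noindent
\emph{Step 1: a competitor.} We construct $w\in\cz_n$, equal to $\hat z$ outside $(a,b)$, such that
\begin{equation}\label{eq:comp}
\|w'\|_\infty\le\crr,\qquad A_B(w)\le m_n(\hat B)+\crr\ep^k .
\end{equation}
Along \eqref{eq:sys}, the integrand of the action equals $\frac12q^2-\frac12\si(z)^2x^2$. Let $\xi$ be the triple formed by $z$, $q$ and the action accumulated since time $a$. Then $\xi'=\sum_{i=0}^2x^iV_i(\xi)$, where
\[
V_0=(q,0,\tfrac12q^2),\quad V_1=(-\si(z),\si'(z)q,0),\quad V_2=(0,-(\si\si')(z),-\tfrac12\si(z)^2).
\]
Let $\hat\xi$ be the solution on $[a,b]$ associated with $\hat z$ and $\hat B$. Let $\tilde\xi$, with first component $\tilde z$, be the solution driven by $B$ with $\tilde\xi_a=\hat\xi_a$. By \eqref{eq:q}, the second components of both are bounded by $\crr$.

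Starting from the coordinate functions, iterate $k+1$ times the identity
\[
\varphi(\xi_s)=\varphi(\xi_a)+\sum_{i=0}^2\int_a^s(V_i\varphi)(\xi_r)\,(x_r)^i\,dr .
\]
The terms of order at most $k$ in the expansion of $\xi_b$ depend only on $\xi_a$ and on \eqref{eq:iter}, so they agree for $\hat\xi$ and $\tilde\xi$. The remainders are $(k+1)$-fold integrals over $[a,b]$. Their integrands are polynomials in $q$ and $x$ with bounded coefficients. Hence $|\tilde\xi_b-\hat\xi_b|\le\crr\ep^{k+1}$.

On $[a,b]$, set $w_s=\tilde z_s+(\hat z_b-\tilde z_b)(s-a)/(2\ep)$. Then $|w-\tilde z|+|w'-\tilde z'|\le\crr\ep^k$ on this interval. Since the third components of $\tilde\xi_b$ and $\hat\xi_b$ are the two actions on $[a,b]$, \eqref{eq:comp} follows. Moreover $|w-\hat z_a|\le\crr\ep$ on $[a,b]$. So, by \eqref{eq:apriori} and \eqref{eq:R}, $w\notin\cz_n$ is possible only if $\crr\ep\ge1$. In that case we take $w=\hat z$ instead. Then \eqref{eq:comp} still holds, because $A_B(\hat z)-m_n(\hat B)\le\crr\le\crr(\crr\ep)^k$.

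The variables $m_n(B)$ and $m_n(\hat B)$ have the same law. We conclude that
\begin{equation}\label{eq:near}
E[A_B(w)-m_n(B)]\le C\ep^k .
\end{equation}

\smallskip\noindent
\emph{Step 2: near minimizers are close to the minimizer.} Let $f=\Sigma(z)-\Sigma(w)\in\cw$. Take $h\in\fh$ with $|h|_\fh=\ep^{k/2}$, and set
\[
\Delta_j=2m_j(B)-m_j(B+h)-m_j(B-h),\qquad j\ge1 .
\]
By concavity $\Delta_j\ge0$. Adding the inequalities
\[
m_n(B\pm h)\le A_B(w)\pm\int\Sigma(w)'h,\qquad m_n(B\mp h)\le m_n(B)\mp\int\Sigma(z)'h,
\]
we obtain
\begin{equation}\label{eq:convex}
\Big|\int f'h\Big|\le A_B(w)-m_n(B)+\Delta_n .
\end{equation}
Let $\mathcal E_\pm$ be the density of the law of $B\pm h$ with respect to that of $B$. Then
\[
E\Delta_j=E[m_j(B)(2-\mathcal E_+-\mathcal E_-)],\qquad E[(2-\mathcal E_+-\mathcal E_-)^2]=4\big(\cosh(\ep^k)-1\big).
\]
By \eqref{eq:m}, $E\Delta_j\le C\ep^k$ uniformly in $j$, and $\sup_j\Delta_j\le C(1+\|B\|^2)$. Summing over $j\le1/\ep$ and using the Gaussian tail of $n$, we get $E\Delta_n\le C\ep^{k-1}$. Now combine \eqref{eq:near} and \eqref{eq:convex}. By homogeneity, for every $h\in\fh$,
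\[
E\Big|\int f'h\Big|\le C\ep^{k/2-1}|h|_\fh\le C\ep^{k/4}|h|_\fh .
\]

\smallskip\noindent
\emph{Step 3: pointwise bounds.} Let $h'$ be a smooth bump of integral one, supported in an interval of length $r$ containing $s$. By \eqref{eq:cm}, $|h|_\fh\le Cr^{-3/2}$. Since $\int f'h=-\int fh'$ and $\|f'\|_\infty\le\crr$, the choice $r=\ep^{k/10}$ gives
\[
E|f_s|\le C(r+\ep^{k/4}r^{-3/2})\le C\ep^{k/10}.
\]
For $s\notin(a,b)$, both $z_s$ and $w_s=\hat z_s$ lie in $I_n$. So $|z_s-\hat z_s|\le|f_s|/\eta_n\le\crr|f_s|^{1/2}$, and the Cauchy--Schwarz inequality yields $E|z_s-\hat z_s|\le C\ep^{k/20}$. Finally, by \eqref{eq:R},
\[
|z_a'-\hat z_a'|\le r^{-1}\big(|z_a-\hat z_a|+|z_{a-r}-\hat z_{a-r}|\big)+\crr r^\ga,\qquad 0<r\le a.
\]
Taking $r=\ep^{k/40}$ ends the proof.
\end{proof}

We turn to the integration by parts, which we perform at unit scale. Let $\beta$ be an fBm indexed by $\R$. Consider the finite dimensional algebra of noncommutative polynomials in $e_0,e_1,e_2$, modulo words of length greater than $k$, with any Euclidean structure. Define
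\[
S_0=1,\qquad S_u'=S_u\,(e_0+\beta_ue_1+\beta_u^2e_2),\qquad u\in[0,2].
\]
The coordinates of $S_2$ are the integrals \eqref{eq:iter} for $\beta$ on $[0,2]$. Let $\cg^0$ be generated by $S_2$ and by the variables $\beta_u$, $u\notin(0,2)$.

Let $\fn$ be the smallest subspace which contains $e_1,e_2$ and is stable under the three maps $U\mapsto[e_i,U]$. The operators $J_uU=S_uUS_u^{-1}$ satisfy
\begin{equation}\label{eq:J}
(J_uU)'=\sum_{i=0}^2(\beta_u)^i\,J_u[e_i,U].
\end{equation}
Hence they map $\fn$ onto itself. Both $J_u$ and $J_u^{-1}$ are polynomial in $\beta$, with norms bounded by $\crr$. By variation of constants,
\begin{equation}\label{eq:dS}
\partial_hS_2=\Big(\int_0^2\Psi_uh_u\,du\Big)S_2,\qquad\text{where }\Psi_u=J_u(e_1+2\beta_ue_2)\in\fn .
\end{equation}
Define $\Lambda:W^{2,2}_0(1,2)\to\fn$ by $\Lambda h=\int_1^2\Psi_uh_u\,du$.

\begin{lemma}\label{lem:norris}
The operator $\Lambda\Lambda^*$ is almost surely invertible on $\fn$, and its inverse has moments of all orders.
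\end{lemma}

\begin{proof}
\emph{Step 1: roughness.} Fix $\vartheta\in(H,1)$. We claim that
\begin{equation}\label{eq:rough}
\operatorname{osc}_{T}\beta\ge|T|^\vartheta/\crr\qquad\text{for every interval }T\subset[1,2].
\end{equation}
For each $m$, the vector $(\beta_{j/m})_{1\le j\le m}$ has a bounded density. So $P(\operatorname{osc}_{[0,1]}\beta\le r)\le C_mr^m$, and $\operatorname{osc}_{[0,1]}\beta$ has negative moments of all orders. By scaling and stationarity of the increments,
\[
E\sum_{T\text{ dyadic}}\big(|T|^\vartheta/\operatorname{osc}_T\beta\big)^p\le C_p\sum_{j\ge0}2^j\,2^{-jp(\vartheta-H)},
\]
which is finite for $p$ large. Any interval contains a dyadic interval of at least a quarter of its length, so \eqref{eq:rough} follows.

\smallskip\noindent
\emph{Step 2: three rules.} Let $\la\in\fn$ be a unit vector, and suppose that $\|\Lambda^*\la\|_{W^{2,2}}\le\eta$ with $\eta\in(0,1]$. Call a function \emph{small} if it is bounded on $[1,2]$ by $\crr\eta^\alpha$, where $\alpha>0$ is deterministic and neither $\crr$ nor $\alpha$ depends on $(\la,\eta)$. For $U\in\fn$ put $f_U(u)=\langle\la,J_uU\rangle$. By \eqref{eq:J}, $\|f_U'\|_\ga\le\crr$.

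\smallskip\noindent
\textit{(i) The function $\langle\la,\Psi\rangle=f_{e_1}+2\beta f_{e_2}$ is small.} Testing it against a bump of integral one and width $r$ bounds it by $\crr r^\ga+C\eta r^{-5/2}$. Take $r=\eta^{1/5}$.

\smallskip\noindent
\textit{(ii) If $f_U$ is small, so is $f_U'$.} Indeed $|f_U'|\le2r^{-1}\crr\eta^\alpha+\crr r^\ga$ for $r\le1$. Take $r=\eta^{\alpha/2}$.

\smallskip\noindent
\textit{(iii) Let $\pi(u,y)=\sum_{i=0}^2f_{U_i}(u)y^i$. If $\pi(u,\beta_u)$ is small, so is $\partial_y\pi(u,\beta_u)$.} Let $T\subset[1,2]$ be an interval of length $r$ containing $u$. The $f_{U_i}$ are Lipschitz, so $|\pi(u,\cdot)|\le\crr(\eta^\alpha+r)$ on the interval $\beta(T)$. This interval contains $\beta_u$ and has length at least $r^\vartheta/\crr$. On an interval of length $\ell$, the derivative of a quadratic polynomial is at most $8/\ell$ times its supremum norm. Therefore $|\partial_y\pi(u,\beta_u)|\le\crr r^{-\vartheta}(\eta^\alpha+r)$. Take $r=\eta^\alpha$ and recall that $\vartheta<1$.

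\smallskip\noindent
\emph{Step 3: conclusion.} Applying (iii) twice shows that if $\pi(u,\beta_u)$ is small, then so are $f_{U_2}$, $f_{U_1}$ and $f_{U_0}$, in this order. Consider the subspace of those $U$ for which $f_U$ is small. It contains $e_1$ and $e_2$ by (i). It is stable under each $[e_i,\cdot]$ by (ii) and \eqref{eq:J}. So it equals $\fn$. Expanding $J_1^{-1}\la$ in a fixed basis of $\fn$, we find
\[
1=\langle\la,J_1J_1^{-1}\la\rangle\le\crr\eta^\alpha .
\]
Thus $\|\Lambda^*\la\|_{W^{2,2}}\ge\crr^{-1/\alpha}$ for all unit vectors $\la$.
\end{proof}

\begin{proposition}\label{prop:ibp}
Let $g\in\cac_c^\infty(0,1)$. There are random variables $\Pi_0=1,\Pi_1,\Pi_2,\dots$, with moments of all orders, such that
\begin{equation}\label{eq:ibp}
E[Q\,\Pi_j\,\partial_g\Phi(\beta)]=E[Q\,\Pi_{j+1}\,\Phi(\beta)]
\end{equation}
for every bounded $\cg^0$-measurable $Q$ and every $\Phi\in\cac_b^\infty(L^2(0,1))$. Here $\Phi$ is evaluated at the restriction of $\beta$ to $[0,1]$.
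\end{proposition}

\begin{proof}
We use Malliavin calculus for $\beta$, with derivatives taking values in its Cameron--Martin space $\fh$. Extending functions by zero, define the random direction
\[
h=g-\Lambda^*(\Lambda\Lambda^*)^{-1}\int_0^1\Psi_ug_u\,du .
\]
It vanishes outside $(0,2)$ and equals $g$ on $[0,1]$. Moreover $\int_0^2\Psi_uh_u\,du=0$, so $\langle\cd S_2,h\rangle_\fh=0$ by \eqref{eq:dS}.

The variables $\Lambda$ and $\int_0^1\Psi g$ are polynomial in $\beta$, hence smooth in Malliavin's sense. So is $(\Lambda\Lambda^*)^{-1}$, by Lemma \ref{lem:norris}. With \eqref{eq:cm} this gives $h\in\D^\infty(\fh)$. The operator $\delta$ maps $\D^\infty(\fh)$ into $\D^\infty$ \cite[Proposition 1.5.7]{Nu}. We can thus define $\Pi_{j+1}=\delta(\Pi_jh)\in\D^\infty$.

Let first $Q$ be a smooth compactly supported function of $S_2$ and of finitely many $\beta_u$, $u\notin(0,2)$. Then $\langle\cd Q,h\rangle_\fh=0$, so that $\langle\cd(Q\Phi),h\rangle_\fh=Q\,\partial_g\Phi$. The duality between $\cd$ and $\delta$ gives \eqref{eq:ibp}. The general case follows from the monotone class theorem.
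\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $|\theta|$ be large, and choose $l$ with $|\theta_l|\ge|\theta|/d$. Set
\[
t=t_l,\qquad\ep=|\theta|^{-1/12},\qquad\kappa=\ga k/40,
\]
and write $z=z^*$. The other times $t_j$ lie outside $[a,b]$.

\smallskip\noindent
\emph{Step 1: rescaling.} We realize the noise as $B_s=\ep^H(\beta_{(s-a)/\ep}-\beta_{-a/\ep})$. Then $B_{a+\ep u}=B_a+\ep^H\beta_u$, and consequently $\cg\subset\cg^0$. Let $\cy(y,v,x)$ be the value at time $1$ of the first component of \eqref{eq:sys}, started from $(y,v)$. The system is invariant under $(x,q)\mapsto(x-\mu,q-\mu\si(z))$ for any constant $\mu$. Taking $\mu=B_a$ and rescaling time, we get
\[
z_t=Y^{z_a,z_a'},\qquad\text{where }Y^{y,v}=\cy(y,\ep v,\ep^{1+H}\beta).
\]

\smallskip\noindent
\emph{Step 2: deterministic initial data.} Call $(y,v)$ \emph{admissible} if $|\si(y)|\ge\ep^{1/4}$ and $|v|\le\ep^{-1/2}$. Fix such a pair and write $Y=Y^{y,v}$. Let $\Theta=\zeta(\ep\|\beta\|^2)$, where $\zeta:\R_+\to[0,1]$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix $g\in\cac_c^\infty(0,1)$ with $\int g=1$.

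On the ball $\{\ep\|\beta\|^2<4\}$ we have $|\ep v|+\|\ep^{1+H}\beta\|\le3\ep^{1/2}$. By \eqref{eq:lin}, $\partial_g\cy(y,0,0)=-\si(y)$. By Lemma \ref{lem:cauchy}(b), each derivative of $Y$ with respect to $\beta$ is bounded on this ball, uniformly in $(\ep,y,v)$, and
\[
|\partial_gY|\ge\ep^{1+H}\big(\ep^{1/4}-C\ep^{1/2}\big)\ge\ep^3 .
\]
The derivatives of $\Theta$ are also bounded uniformly in $\ep$.

Let $\Xi\in\cac_b^\infty(L^2)$ vanish outside the support of $\Theta$. Apply \eqref{eq:ibp} to $\Phi=\Xi e^{i\theta_lY}/\partial_gY$. This gives
\[
i\theta_l\,E\big[Q\,\Pi_j\,\Xi\,e^{i\theta_lY}\big]=E\Big[Q\,e^{i\theta_lY}\Big(\Pi_{j+1}\frac{\Xi}{\partial_gY}-\Pi_j\,\partial_g\Big(\frac{\Xi}{\partial_gY}\Big)\Big)\Big].
\]
Start from $j=0$ and $\Xi=\Theta$, and iterate $m$ times. At most $2m$ factors $\partial_gY$ appear in any denominator. Since $|\theta|^{-m}\ep^{-6m}=|\theta|^{-m/2}$, we obtain
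\begin{equation}\label{eq:osc}
\big|E\big[Q\,\Theta\,e^{i\theta_lY^{y,v}}\big]\big|\le C_m|\theta|^{-m/2}\,E\Big[|Q|\sum_{j\le m}|\Pi_j|\Big]
\end{equation}
for all admissible $(y,v)$ and all bounded $\cg^0$-measurable $Q$. Note that the $\Pi_j$ do not depend on $\ep$.

\smallskip\noindent
\emph{Step 3: freezing the initial data.} By Proposition \ref{prop:stab}, there are $\cg$-measurable variables $\bar y$, $\bar v$ and $\bar Z_j$, $j\ne l$, such that
\[
\Gamma=|\bar y-z_a|+|\bar v-z_a'|+\sum_{j\ne l}|\bar Z_j-Z_j|\qquad\text{satisfies}\qquad E\Gamma\le C\ep^\kappa .
\]
After rounding, we may assume that $\bar y$ and $\bar v$ take values in $\ep^\kappa\mathbb Z$. Set $\bar Z_l=Y^{\bar y,\bar v}$, and let $\Omega_1$ be the event that $(\bar y,\bar v)$ is admissible. Apply \eqref{eq:osc} with
\[
Q=\1_{\{(\bar y,\bar v)=(y,v)\}}\prod_{j\ne l}e^{i\theta_j\bar Z_j},
\]
and sum over the admissible lattice points. The indicators have disjoint supports, so
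\begin{equation}\label{eq:frozen}
\big|E\big[\1_{\Omega_1}\Theta\,e^{i\theta\cdot\bar Z}\big]\big|\le C_m|\theta|^{-m/2}.
\end{equation}

Consider finally the event
\[
\Omega_2=\big\{|\si(z_a)|\ge2\ep^{1/4},\ |z_a'|\le\tfrac12\ep^{-1/2},\ \ep\|\beta\|^2\le1,\ \Gamma\le\ep\big\}.
\]
We have $|\si(z_a)|\ge\eta_{n(B)}\ge1/\crr$ and $|z_a'|+\|\beta\|\le\crr$. So Markov's inequality gives $P(\Omega_2^c)\le C\ep^{\kappa-1}$. On $\Omega_2$ we have $\1_{\Omega_1}\Theta=1$, and $|Z-\bar Z|\le C\Gamma$ by Lemma \ref{lem:cauchy}(b). Together with \eqref{eq:frozen}, this yields
\[
|E[e^{i\theta\cdot Z}]|\le C_{k,m}\big(|\theta|^{-m/2}+\ep^{\kappa-1}+|\theta|\ep^\kappa\big)\le C_{k,m}\big(|\theta|^{-m/2}+|\theta|^{1-\ga k/480}\big).
\]
Since $k$ and $m$ are arbitrary, the theorem is proved.
\end{proof}

\end{document}
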